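\documentclass[aps,reprint,twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dg}{\dagger}
\newcommand{\Om}{\Omega_\text{m}}
\newcommand{\Oa}{\Omega_\text{a}}
\newcommand{\Ha}{H_\text{a}}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}
\title{Optimal enhancement of nanomechanical squeezing by state-dependent atomic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nanomembrane coupled to the internal states of $N$ atoms can be squeezed in thermal equilibrium. We determine how far atomic interactions can enhance this squeezing, without a Bogoliubov or mean-field approximation. The squeezed quadrature is always the momentum, and not the displacement as reported earlier. At fixed single-atom coupling, state-independent interactions allow a momentum variance of order $N^{-2/3}$ at best, just like an ideal gas. Two collective twisting interactions change this exponent by cancelling the restoring force over a whole range of displacements. For an $N$-independent pair coupling they give a variance of order $N^{-1}$, within a factor $\sqrt3$ of the limit for any pair interaction of that strength. Stronger coupling gives $N^{-2}\ln N$, and at finite temperature the equipartition limit is reached. No atomic Hamiltonian can beat the order $N^{-2}$, and a chain with nearest-neighbor interactions attains it.
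\end{abstract}

\maketitle

Light can couple a nanomechanical membrane to a distant ensemble of cold atoms, either through their motion~\cite{Jockel2015} or through their internal states~\cite{Vogell2015}. The atoms then form an environment of the membrane whose Hamiltonian can be designed. Mechanical squeezing is usually produced by engineered dissipation~\cite{Kronwald2013,Wollman2015}, but such an environment can also produce it in equilibrium. Mann and Thorwart~\cite{Mann2018} studied this possibility for a two-species Bose-Hubbard gas. From a Bogoliubov calculation they concluded that the membrane displacement is squeezed and that weak atomic repulsion enhances the effect at finite temperature. They left the treatment beyond that approximation open.

Equilibrium squeezing is best understood for noninteracting atoms, that is, for the Dicke model near its critical point~\cite{Emary2003,Hayashida2023,Sharma2026}. There it is cut off by a quartic potential, with known finite-size exponents~\cite{Liberti2006,Hwang2015}. Weak Ising interactions shift the critical point and leave the squeezing intact~\cite{Sharma2026}. Multicritical points, including ones generated by pair interactions, remove finitely many terms of the potential~\cite{Zhu2020,Xu2021,Multi2026}. In pure spin models, squeezing can also result from stiffening a collective mode~\cite{Kosior2026}. For arbitrary matter, Brorsen~\cite{Brorsen2026} recently proved that the quadrature conjugate to the coupled one is never antisqueezed in the ground state. To our knowledge, it has remained open how much squeezing $N$ interacting atoms can produce, and which interactions produce it.

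Here we answer both questions for the setting of Ref.~\cite{Mann2018}. We first derive bounds that hold for every atomic Hamiltonian. They exclude the displacement squeezing reported there. We then show that the Hubbard interaction of that work cannot change the optimal scaling $N^{-2/3}$ of the momentum variance. Our main result is that state-dependent pair interactions do change it, down to the best possible order $N^{-2}$. The mechanism is a family of almost dark atomic states, one for each displacement, which lets the membrane move almost freely in a box whose width grows like $N$.

\section{Model}
We consider $N$ bosonic atoms with internal states $\pm$ on a finite lattice. Their collective spin is $\boldsymbol S=\sum_i\boldsymbol s_i$, and $S=N/2$. A membrane mode of frequency $\Om$ and displacement $q_\text{m}$ couples to the atoms through $-2\lambda q_\text{m}S_x$~\cite{Mann2018}. We set $\hbar=k_B=1$, measure energies and the temperature $T$ in units of $\Om$, and introduce $x=\sqrt{\Om}\,q_\text{m}$ with $[x,p]=i$. Then
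\begin{equation}\label{eq:H}
H=\tfrac12(p^2+x^2)-\kappa xS_x+\Ha\,,
\end{equation}
with $\kappa=2\lambda/\Om^{3/2}>0$. The largest static displacement that the atoms can cause is
\begin{equation}
\ell=\kappa S=N\lambda/\Om^{3/2}\,.
\end{equation}
All statements about scaling refer to $N\to\infty$ at fixed $\kappa$, so that $\ell\propto N$.

The atomic Hamiltonian $\Ha$ may be any Hermitian matrix. For the gas we write $\Ha=H_0+h$, where
\begin{equation}
H_0=-J\sum_{\langle jk\rangle,\sigma}(d^\dg_{j\sigma}d_{k\sigma}+\text{H.c.})+\frac U2\sum_jn_j(n_j-1)\,.
\end{equation}
Here $n_j$ counts both species on site $j$, $J\ge0$, and $U$ is arbitrary. The model of Ref.~\cite{Mann2018} is $h=\epsilon S_z$ with $\epsilon=\Oa/\Om>0$.

As in that work, averages are taken in the Gibbs state of the effective Hamiltonian, with $T=0$ understood as a limit. Stationarity of $x$ and $x^2$ gives $\mean p=\mean{xp+px}=0$, so $x$ and $p$ are the principal quadratures. We define
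\begin{equation}
\xi=2\mean{p^2}\,,
\end{equation}
which equals one in the mechanical vacuum.

\section{Sum-rule approach}
Let $E_n$ and $\rho_n$ be the eigenvalues of $H$ and their Gibbs weights, and let $\omega_{kn}=E_k-E_n$. Consider the positive spectral density
\begin{equation}
\mu(\omega)=2\!\sum_{E_k>E_n}\!(\rho_n-\rho_k)\,\omega_{kn}\abs{x_{kn}}^2\delta(\omega-\omega_{kn})\,,
\end{equation}
with moments $\mu_j=\int d\omega\,\omega^j\mu(\omega)$. The moments $\mu_0,\mu_2,\mu_4$ equal $\mean{[A,[H,A]]}$ for $A=x$, $A=i[H,x]=p$ and $A=i[H,p]=\kappa S_x-x$, respectively. Hence
\begin{equation}\label{eq:moments}
\mu_0=\mu_2=1\,,\qquad \mu_4=1+\kappa^2\mean{[S_x,[\Ha,S_x]]}\,.
\end{equation}
Inserting a complete set of states gives
\begin{align}
\xi&=\int d\omega\,\mu(\omega)\,\omega\coth\frac{\omega}{2T}\,,\label{eq:xi}\\
2\,\mathrm{Var}\,x&\ge\int d\omega\,\mu(\omega)\,\frac1\omega\coth\frac{\omega}{2T}\,,
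\end{align}
where nonnegative terms with $E_k=E_n$ were dropped in the second line. Now $\omega^{-1}\coth(\omega/2T)=2T\sum_{n\in\mathbb Z}[\omega^2+(2\pi nT)^2]^{-1}$ is convex in $\omega^2$, and its product with $\omega^2$ is concave in $\omega^2$. Jensen's inequality therefore yields
\begin{equation}\label{eq:nogo}
2\,\mathrm{Var}\,x\;\ge\;\coth\frac1{2T}\;\ge\;\xi\,.
\end{equation}
At $T=0$, this inequality and its derivation from the first two sum rules are known~\cite{Brorsen2026}.

Equation~\eqref{eq:nogo} excludes displacement squeezing for any atoms and any temperature. It uses only that the coupling is linear in $x$, so it also applies to the Bogoliubov Hamiltonian of Ref.~\cite{Mann2018} whenever that Hamiltonian is stable. The values $\Om\mean{q_\text{m}^2}<1/2$ reported there thus cannot be correct, and the quantity to optimize is $\xi$.

We need two kinds of lower bounds on $\xi$. The first is independent of $\Ha$:
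\begin{equation}\label{eq:universal}
\xi\ge\max\Bigl\{2T,\;\frac1{2\ell^2+2}\Bigr\}\,.
\end{equation}
The equipartition term $2T$ follows from Eq.~\eqref{eq:xi} and $\coth z\ge1/z$. For the other term, the virial theorem gives $\mean{p^2}=\mean{x^2}-\kappa\mean{xS_x}\ge(\mean{x^2}-\ell^2)/2$. With the uncertainty relation $\mean{x^2}\ge1/2\xi$, this becomes $1/2\xi\le\xi+\ell^2$, which implies the claim.

The second bound depends on the strength of the interactions. Equation~\eqref{eq:xi} gives $\xi\ge\mu_1$, and H\"older's inequality gives $\mu_2^3\le\mu_1^2\mu_4$. Thus
\begin{equation}\label{eq:mu4}
\xi\ge\mu_4^{-1/2}\,.
\end{equation}
We say that $h=\sum_ih_i+\sum_{i<j}h_{ij}$ has pair strength $\chi$ if $\norm{h_{ij}}\le\chi$ and $\norm{h_i}\le\chi N$. The terms may be inhomogeneous and of any range. Since $H_0$ commutes with $S_x$, the double commutator in Eq.~\eqref{eq:moments} has norm at most $\sum_i\norm{h_i}+4\sum_{i<j}\norm{h_{ij}}\le3\chi N^2$. Every such Hamiltonian therefore obeys
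\begin{equation}\label{eq:strength}
\xi\ge(1+12\chi\ell^2)^{-1/2}\,.
\end{equation}

\section{State-independent interactions}
Let $h=\epsilon S_z$. Because $H_0$ commutes with $\boldsymbol S$, the membrane state is exactly a mixture of the thermal membrane states of the Dicke models
\begin{equation}\label{eq:dicke}
H_s=\tfrac12(p^2+x^2)-\kappa xS_x+\epsilon S_z
\end{equation}
with total spin $s\le S$. The parameters $U$ and $J$ enter only the weights of this mixture. At $T=0$ only $s=S$ contributes, so the membrane state does not depend on $U$ at all. Both facts are derived in appendix~\ref{app:spin}.

In the harmonic approximation, the critical point $\epsilon=\kappa\ell$ has $\xi=(1+\epsilon^2)^{-1/2}$~\cite{Sharma2026}. At fixed $\kappa$ this would suggest $\xi\propto1/N$, but anharmonicity prevents it. In appendix~\ref{app:dicke} we prove that there is a universal constant $c>0$ such that
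\begin{equation}\label{eq:dickelow}
\xi\ge c\,\ell^{-2/3}\qquad(\ell\ge1)
\end{equation}
for all $U$, $J$, $\epsilon$ and $T$ and for every lattice. The same appendix shows that the ground state at $\epsilon=\kappa\ell$ has
\begin{equation}\label{eq:dickeup}
\xi\le1.37\,\ell^{-2/3}+(\kappa\ell)^{-1}\,.
\end{equation}
The exponent is the familiar one of a quartic oscillator~\cite{Liberti2006,Hwang2015}. Equation~\eqref{eq:dickelow} shows that no detuning, temperature or state-independent interaction improves on it.

For moderate $\ell$, two simpler ground-state bounds are more useful:
\begin{equation}\label{eq:simple}
\xi\ge\max\bigl\{(1+\kappa\ell\epsilon)^{-1/2},\;1-\sqrt{\kappa\ell/\epsilon}\,\bigr\}\,.
\end{equation}
The first is Eq.~\eqref{eq:mu4} with $[S_x,[S_z,S_x]]=-S_z$. For the second, let $\epsilon>\kappa\ell$. The spin terms of $H_S$ are at least $-S\sqrt{\epsilon^2+\kappa^2x^2}\ge-S\epsilon-\kappa\ell x^2/2\epsilon$, while the uncoupled ground state has energy $1/2-S\epsilon$. Hence $\mean{p^2}+(1-\kappa\ell/\epsilon)\mean{x^2}\le1$, and $\mean{x^2}\ge1/2\xi$ gives $(1-\xi)^2\le\kappa\ell/\epsilon$.

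\section{Quantum squeezing of the nanomembrane}
To go beyond Eq.~\eqref{eq:dickelow}, we choose an atomic operator $Z$ with $Z+Z^\dg=2\kappa S_x$ and take $\Ha=Z^\dg Z/2$. The Hamiltonian becomes
\begin{equation}\label{eq:factor}
H=\tfrac12p^2+M(x)\,,\quad M(x)=\tfrac12(x-Z)^\dg(x-Z)\ge0\,.
\end{equation}
The potential energy vanishes whenever the atoms are in an eigenstate of $Z$ with eigenvalue $x$. A matrix has only finitely many eigenvalues. If it is non-normal, however, it can have very accurate approximate eigenvectors for a whole continuum of values~\cite{Trefethen2005}.

Suppose that there is a smooth family of unit vectors $\varphi_x$, for $\abs x\le x_*$, with $\langle\varphi_x|\partial_x\varphi_x\rangle=0$ and
\begin{equation}\label{eq:rg}
\norm{(x-Z)\varphi_x}\le r\,,\qquad\norm{\partial_x\varphi_x}^2\le g\,.
\end{equation}
Let $\psi_j$, $j\ge1$, be the real eigenfunctions of a particle in the box $\abs x\le x_*$. The states $\psi_j(x)\varphi_x$ are orthonormal and have mean energies
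\begin{equation}\label{eq:trial}
\mathcal E_j\le\frac{\pi^2j^2}{8x_*^2}+\frac{g+r^2}2\,.
\end{equation}
Since $M\ge0$, the kinetic energy of the true ground state is at most $\mathcal E_1$. At $T=0$ we thus have
\begin{equation}\label{eq:master}
\xi\le\frac{\pi^2}{2x_*^2}+2g+2r^2\,.
\end{equation}
Strong squeezing requires a wide box, a small residual $r$, and an atomic state that changes slowly with $x$.

All three can be achieved with uniform pair interactions. We take
\begin{equation}\label{eq:Z}
Z=\kappa S_x-i\eta S_y\,,\qquad\eta^2=\delta^2+\kappa^2\,,\quad\delta\ge\kappa\,,
\end{equation}
and $\Ha=H_0+h$ with $h=(Z^\dg Z-\kappa^2\boldsymbol S^2)/2$, that is,
\begin{equation}\label{eq:twist}
h=\frac{\delta^2}2S_y^2-\frac{\kappa^2}2S_z^2+\frac{\kappa\eta}2S_z\,.
\end{equation}
This consists of two twisting terms~\cite{Kitagawa1993} and a level splitting, and it has pair strength $\chi=\eta^2/4$. The operator $Z^\dg Z$ is the supersymmetric Lipkin-Meshkov-Glick Hamiltonian of Ref.~\cite{Unanyan2003}. Operators of the form $x-Z$, with a classical drive in place of $x$, also occur in driven superradiance~\cite{Barberena2023}. Up to a constant, $H$ differs from Eq.~\eqref{eq:factor} by
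\begin{equation}\label{eq:extra}
(H_0-\min H_0)+\tfrac12\kappa^2[S(S+1)-\boldsymbol S^2]\ge0\,.
\end{equation}
This operator vanishes on a multiplet with $s=S$ (appendix~\ref{app:spin}), so Eq.~\eqref{eq:master} holds for all $U$ and $J$.

The vectors $\varphi_x$ are constructed in appendix~\ref{app:dark}. Let $0<\theta,y<1$, $\ell\ge2$, and
\begin{equation}\label{eq:cond}
\eta\le\frac{\theta^2(1-y^2)^{3/2}}{32}\,\frac{\ell}{\ln\ell}\,.
\end{equation}
Then Eq.~\eqref{eq:rg} holds with
\begin{equation}\label{eq:values}
x_*=y\ell\,,\quad r^2=\frac2{\ell^2}\,,\quad g=\frac1{2(1-\theta)\sqrt{1-y^2}\,\eta\ell}\,,
\end{equation}
and the ground state obeys the explicit bound
\begin{equation}\label{eq:main}
\xi\le\frac1{(1-\theta)\sqrt{1-y^2}\,\eta\ell}+\Bigl(\frac{\pi^2}{2y^2}+4\Bigr)\frac1{\ell^2}\,.
\end{equation}

This estimate is asymptotically exact. For Eq.~\eqref{eq:twist}, one finds $[S_x,[h,S_x]]=\eta^2(S_z^2-S_y^2)-\kappa\eta S_z/2$, and so $\mu_4\le1+\eta^2\ell^2(1+1/N)$. We combine Eqs.~\eqref{eq:mu4} and \eqref{eq:main}, let $N\to\infty$, and then let $\theta,y\to0$. At $T=0$ the result is
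\begin{equation}\label{eq:asym}
\xi=\frac{1+o(1)}{\eta\ell}\quad\text{for}\quad\sqrt2\kappa\le\eta=o(\ell/\ln\ell)\,.
\end{equation}
An $N$-independent pair coupling thus already gives $\xi\propto N^{-1}$, and the variance keeps falling as $\chi^{-1/2}$ when the interaction grows. By Eq.~\eqref{eq:strength}, no Hamiltonian of the same pair strength can asymptotically do better by more than a factor $\sqrt3$. Finally, the choice $\theta=y=1/2$ and $\eta=\ell/(200\ln\ell)$ gives
\begin{equation}\label{eq:log}
\xi\le\frac{462\ln\ell+24}{\ell^2}\,,
\end{equation}
within a logarithm of the universal limit~\eqref{eq:universal}.

The enhancement persists at finite temperature. In appendix~\ref{app:thermal} we prove that for every $\zeta>0$ there is a constant $K$ such that, for all sufficiently large $N$,
\begin{equation}\label{eq:thermal}
\xi\le(2+\zeta)\,T+\frac K{\eta\ell}
\end{equation}
whenever $\sqrt2\kappa\le\eta\le\ell/(K\ln\ell)$ and $T\le1/\ln^2N$. The bound is uniform in $U$, $J$ and the lattice. The coefficient $2$ cannot be lowered, by Eq.~\eqref{eq:universal}. For all $T=o(N^{-2/3})$, the interactions~\eqref{eq:twist} therefore outperform every state-independent interaction by a factor that diverges with $N$.

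The logarithm in Eq.~\eqref{eq:log} can be removed if the couplings may depend on position. For atoms pinned to the sites of a chain, appendix~\ref{app:chain} constructs a Hamiltonian with only local fields and nearest-neighbor interactions whose ground state has $\xi\le C(1+\kappa^4)/\ell^2$, with a universal constant $C$. Together with Eq.~\eqref{eq:universal}, this gives
\begin{equation}\label{eq:sharp}
\frac1{2\ell^2+2}\le\inf_{\Ha,\,T}\xi\le\frac{C(1+\kappa^4)}{\ell^2}\,.
\end{equation}
The optimal scaling is thus exactly $N^{-2}$, and interactions among three or more atoms cannot improve the exponent.

\section{Experimental realization}
As an example, take $N=10^6$ and $\lambda=2\times10^{-4}$ in units $\Om=1$, the values of Fig.~3(a) of Ref.~\cite{Mann2018}. Then $\kappa=4\times10^{-4}$, $\ell=200$ and $\kappa\ell=0.08$. Using the first bound of Eq.~\eqref{eq:simple} for $\epsilon\le4.2$ and the second for $\epsilon\ge4.2$, we find $\xi\ge0.86$. With state-independent interactions, the ground state is thus squeezed by less than $0.7$~dB for every $U$ and $\Oa$. In contrast, $\eta=0.19$ satisfies Eq.~\eqref{eq:cond} with $\theta=y=1/2$, and Eq.~\eqref{eq:main} gives $\xi<0.062$. This is more than $12$~dB at the same atom-membrane coupling.

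Collective twisting about two axes can be mediated by a cavity~\cite{Luo2024}. The requirements here are nevertheless severe. In the example, the collective interaction energy $N\delta^2/2$ is about $2\times10^4\,\Om$, and Eq.~\eqref{eq:strength} shows that a strong interaction is unavoidable when the fields are limited to $\norm{h_i}\le\chi N$. The couplings must also be tuned: a static error in $\Ha$ of norm $\nu$ adds at most $8\nu$ to Eq.~\eqref{eq:master}. Moreover, any squeezing requires $T<1/2$. Like Ref.~\cite{Mann2018}, we have not included the decoherence caused by the light that mediates the coupling.

\section{Conclusions}
Atomic interactions can enhance equilibrium nanomechanical squeezing by a factor that grows with the atom number. For this they must depend on the internal state, and the squeezing appears in the momentum. State-independent interactions are limited to $\xi\propto N^{-2/3}$. Uniform twisting interactions give $\xi\simeq1/(2\sqrt\chi\,\ell)$, which is optimal up to a factor $\sqrt3$, and they reach the equipartition limit at finite temperature. The best scaling of any atomic Hamiltonian is $N^{-2}$, and pair interactions attain it. We have not determined the optimal prefactor in Eq.~\eqref{eq:sharp}, nor whether the logarithm is necessary for uniform couplings.

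\appendix
\section{Total-Spin Sectors}\label{app:spin}
The atomic Hilbert space is $\bigoplus_s\mathbb C^{2s+1}\otimes\mathcal K_s$. The spin $\boldsymbol S$ acts on the first factor and $H_0$ on the second. If $h$ is a function of $\boldsymbol S$, the Gibbs state of the membrane is therefore a mixture over $s$. Its weights are proportional to $z_s\,\tr\,e^{-H_s/T}$, where $z_s=\tr_{\mathcal K_s}e^{-H_0/T}$ and $H_s$ is $H-H_0$ for spin $s$.

With $k=S-s$, we claim that
\begin{equation}\label{eq:zs}
z_s\le\binom Nkz_S\,.
\end{equation}
For a permutation $\pi$, let $t_\pi=\tr(\pi e^{-H_0/T})$, with the trace taken over the positions of $N$ distinguishable atoms. For $J\ge0$ all matrix elements of $e^{-H_0/T}$ in the site basis are nonnegative, so $t_\pi\ge0$. We have $z_S=\sum_\pi t_\pi/N!$. The partition function of $H_0$ at $S_z=s$ is at least $z_s$. It equals $\sum'_\pi t_\pi/[k!(N-k)!]$, where the sum is restricted to permutations within each species. This proves Eq.~\eqref{eq:zs}. The limit $T\to0$ shows that $H_0$ attains its minimum at $s=S$, a result of Eisenberg and Lieb~\cite{Eisenberg2002}.

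Next, consider Eq.~\eqref{eq:dicke} for $N$ distinguishable spins, which contains all sectors $s$. In the product eigenbasis of the $s_i^x$, the term $\epsilon S_z$ connects all configurations, with matrix elements that can be chosen negative. By the Perron-Frobenius theorem, the ground state is unique and positive. It is therefore permutation symmetric and has $s=S$. Hence only $s=S$ contributes at $T=0$.

\section{Bounds for the Dicke Model}\label{app:dicke}
It suffices to prove Eq.~\eqref{eq:dickelow} for each $H_s$. Put $\tau=\ell^{-2/3}\le1$, $R=\kappa s\le\ell$, $a=\epsilon/\kappa$ and $u(x)=\sqrt{a^2+x^2}$. Equations~\eqref{eq:universal} and \eqref{eq:mu4} give $\xi\ge2T$ and $\xi\ge(1+\kappa^2aR)^{-1/2}$. We may thus assume
\begin{equation}\label{eq:assume}
T<\tau\,,\qquad\kappa^2aR>\tau^{-2}\,,
\end{equation}
since otherwise $\xi\ge\tau/\sqrt2$.

At fixed $x$, the spin terms have the eigenvalues $-Ru+n\kappa u$, $n=0,\dots,2s$. The lowest potential surface is $(u-R)^2/2$ up to a constant. Its minima lie at $\pm x_0$, where $u(x_0)=u_0=\max(a,R)$. We measure energies from the minimum and call this surface $W(x)$. It is increasing and convex for $x\ge x_0$. Define a width $w$ by $W(x_0+w)=w^{-2}$.

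First we bound $w$. If $a>2R$, then $W\ge x^2/4$ and $w\le\sqrt2$. Otherwise, at $x_0+w$ we have $\sqrt{2W}\ge u-u_0\ge w^2/(4\ell+w)$, and so $w^3\le\sqrt2(4\ell+w)$. In both cases
\begin{equation}\label{eq:w}
w\le3\ell^{1/3}\,,\qquad\text{i.e.,}\qquad\tau\le9/w^2\,.
\end{equation}

Second, we bound $W$ from below. Convexity gives $W(x_0+D)\ge D/w^3$ for $D\ge w$. If $x_0>0$, then $\sqrt{2W}=\abs{x^2-x_0^2}/(u+R)$. For $0\le D\le x_0$, this is at least $Dx_0/2R$ at $x_0-D$ and at most $3Dx_0/2R$ at $x_0+D$. Hence, with $D(x)=\bigl|\abs x-x_0\bigr|$,
\begin{equation}\label{eq:Wlow}
W(x)\ge\max\{0,\,D/w-1\}/9w^2\,.
\end{equation}

Third, we bound the ground-state energy $E_0$. We multiply the box ground state on $[x_0,x_0+w]$ by the spin coherent state with $n=0$. The direction of that state turns at the rate $a/u^2$, so the squared norm of its derivative is $sa^2/2u^4$. By Eq.~\eqref{eq:assume} and $u\ge u_0$, this is at most $\tau/2$. Thus $E_0\le(\pi^2/2+1)/w^2+\tau/4\le9/w^2$.

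Now we use the Peierls-Bogoliubov and Golden-Thompson inequalities~\cite{Simon2005}. For a Hermitian $A$ and a matrix potential $V(x)$, they read
\begin{align}
\mean A&\le T\ln\frac{\tr\,e^{-(H-A)/T}}{\tr\,e^{-H/T}}\,,\label{eq:PB}\\
\tr\,e^{-(p^2/2m+V)/T}&\le\sqrt{\frac{mT}{2\pi}}\int dx\,\tr\,e^{-V(x)/T}\,.\label{eq:GT}
\end{align}
Equation~\eqref{eq:assume} implies $s\ge1/2$, so $\kappa R\le2\ell^2$ and $\kappa u\ge\kappa a>\tau/2$. Therefore $\sum_ne^{-n\kappa u/T}\le3$. With $A=W/2$ and $\tr\,e^{-H_s/T}\ge e^{-E_0/T}$, we obtain
\begin{equation}
\tfrac12\mean W\le E_0+T\ln\Bigl[3\sqrt{\frac T{2\pi}}\int dx\,e^{-W/2T}\Bigr]\,.
\end{equation}
By $T\le9/w^2$ and Eq.~\eqref{eq:Wlow}, the integral is at most $652w$, and the logarithm is less than $8$. Hence $\mean W\le162/w^2$, and Eq.~\eqref{eq:Wlow} gives $\mean D\le1459w$.

Finally, every wave function obeys $\norm{\Psi(x)}^2\le\norm\Psi\,\norm{\Psi'}$, so the probability density of $x$ is at most $\mean{p^2}^{1/2}$. The set $D\le t$ has length at most $4t$, and therefore $\mean D\ge1/(8\mean{p^2}^{1/2})$. It follows that $\xi\ge1/(32\mean D^2)$. With Eq.~\eqref{eq:w}, this proves Eq.~\eqref{eq:dickelow} with $c=10^{-9}$. We have made no attempt to optimize this constant.

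For Eq.~\eqref{eq:dickeup}, set $s=S$ and $a=R=\ell$. Then $W\le x^4/8\ell^2$ and $sa^2/2u^4\le1/(2\kappa\ell)$. A Gaussian of variance $v$, multiplied by the spin coherent state, gives $E_0\le1/8v+3v^2/8\ell^2+1/(4\kappa\ell)$. The choice $v^3=\ell^2/6$ and $\xi\le4E_0$ yield the claim.

\section{Almost Dark States}\label{app:dark}
A rotation about the $x$ axis turns Eq.~\eqref{eq:Z} into $Z=\kappa S_++i\delta S_z$. For $s=S$, in the eigenbasis of $S_z$,
\begin{equation}\label{eq:bidiag}
[(x-Z)c]_m=(x-i\delta m)c_m-v_mc_{m-1}\,,
\end{equation}
with $v_m^2=\kappa^2(S+m)(S-m+1)$. We write $d_m=\abs{x-i\delta m}$.

Let $t=\sqrt{\ell^2-x_*^2}/\eta\le S$, and let $m_1$ be the smallest magnetic quantum number that is at least $(1-\theta)t$. Equation~\eqref{eq:cond} implies $\theta t\ge22$. We define $c_m=0$ for $m<m_1$, $c_{m_1}=1$, and
\begin{equation}
c_m=\frac{v_m}{x-i\delta m}\,c_{m-1}\qquad(m>m_1)\,.
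\end{equation}
The vector $\varphi_x$ is $c/\norm c$, with its phase chosen such that $\langle\varphi_x|\partial_x\varphi_x\rangle=0$. The probabilities $P_m=\abs{c_m}^2/\norm c^2$ satisfy $d_m^2P_m=v_m^2P_{m-1}$ for $m>m_1$.

Only the component $m_1$ of Eq.~\eqref{eq:bidiag} is nonzero, so $\norm{(x-Z)\varphi_x}^2=d_{m_1}^2P_{m_1}\le\ell^2P_{m_1}$. For $\abs x\le x_*$ and $m_1<m\le(1-\theta/2)t$, we have
\begin{equation}
v_m^2-d_m^2\ge\eta^2(t^2-m^2)\ge\tfrac12\theta(1-y^2)\ell^2
\end{equation}
and $v_m^2\le2\ell^2$. Thus $P_{m-1}/P_m\le e^{-\theta(1-y^2)/4}$. There are at least $\theta t/2-2$ such values of $m$, and hence
\begin{equation}
P_{m_1}\le\exp\bigl[\tfrac12-\tfrac18\theta^2(1-y^2)t\bigr]\le2\ell^{-4}\,,
\end{equation}
by Eq.~\eqref{eq:cond}. This gives the value of $r$ in Eq.~\eqref{eq:values}.

The quantity $\norm{\partial_x\varphi_x}^2$ is the variance of the complex function $f_m=\partial_x\ln c_m$ in the distribution $P$. We bound it by a standard estimate for birth-death processes~\cite{Chen2005}. On $m_1\le m\le S$, let
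\begin{equation}
(\mathcal Lf)_m=v_{m+1}^2(f_m-f_{m+1})+\tilde d_m^2(f_m-f_{m-1})\,,
\end{equation}
where $\tilde d_{m_1}=0$ and $\tilde d_m=d_m$ otherwise. This operator is self-adjoint with respect to $P$, and its kernel consists of the constants. Its quadratic form is $\sum_{m>m_1}P_md_m^2\abs{f_m-f_{m-1}}^2$. For our function, $\abs{f_m-f_{m-1}}=1/d_m$, so the form is at most one.

For an eigenfunction with eigenvalue $\Gamma>0$, the differences $\phi_m$ between its values at $m+1$ and $m$ obey
\begin{equation}
\Gamma\phi_m=(v_{m+1}^2+d_{m+1}^2)\phi_m-v_{m+2}^2\phi_{m+1}-\tilde d_m^2\phi_{m-1}\,.
\end{equation}
Evaluating this where $\abs{\phi_m}$ is largest gives
\begin{equation}
\Gamma\ge\delta^2(2m+1)+\kappa^2(2m+2)\ge2\eta^2m_1\,.
\end{equation}
The variance of $f$ is therefore at most $1/(2\eta^2m_1)$, which gives the value of $g$ in Eq.~\eqref{eq:values}.

\section{Finite Temperature}\label{app:thermal}
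We first show that, for $s=S$ and every real $x$, the second eigenvalue of $M(x)$ is at least
\begin{equation}\label{eq:gap}
\Delta=\frac{\ell^2}{4(N+1)^2}\ge\frac{\kappa^2}{64}\,.
\end{equation}
Since $\delta\ge\kappa$, we have $d_m^2+v_m^2\ge\ell^2$, so $\max(d_m,v_m)\ge\ell/\sqrt2$. The difference $d_m^2-v_m^2$ is convex in $m$, and hence $I=\{m:d_m<v_m\}$ is an interval. It does not contain $-S$, where $v_{-S}=0$. Let $c$ be any vector that vanishes at the upper end of $I$, with no condition if $I$ is empty. With $b=(x-Z)c$, Eq.~\eqref{eq:bidiag} gives
\begin{align}\begin{split}
\abs{c_m}&\le\abs{c_{m-1}}+\sqrt2\,\abs{b_m}/\ell\qquad(m\notin I)\,,\\
\abs{c_{m-1}}&\le\abs{c_m}+\sqrt2\,\abs{b_m}/\ell\qquad(m\in I)\,.
\end{split}\end{align}
We iterate upward from $m=-S$, where the term $c_{m-1}$ is absent, and in both directions from the upper end of $I$. Every component then obeys $\abs{c_m}\le\sqrt2\sum_k\abs{b_k}/\ell$. Thus $\norm c^2\le2(N+1)^2\norm b^2/\ell^2$ on a subspace of codimension at most one, and the min-max principle gives Eq.~\eqref{eq:gap}.

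In every sector, the Hermitian part of $Z$ has norm at most $\ell$. Hence $M(x)\ge Y(x)=\max\{0,\abs x-\ell\}^2/2$, and
\begin{equation}
\tr\,e^{-M/T}\le e^{-Y/2T}\times\begin{cases}1+Ne^{-\Delta/2T}\,,&s=S\,,\\ N\,,&s<S\,.\end{cases}
\end{equation}
Here $\int dx\,e^{-Y/2T}=2\ell+2\sqrt{\pi T}$. By the second term of Eq.~\eqref{eq:extra}, the sector $s=S-k$ costs an additional energy $\kappa^2k(N+1-k)/2\ge\kappa^2kN/4$.

Let $\mathcal Z_\alpha$ be the partition function of $H-\alpha p^2/2$ for $0\le\alpha<1$, with the constant $-\kappa^2S(S+1)/2$ removed from $H$. Equations~\eqref{eq:zs} and \eqref{eq:GT} give
\begin{align}
\frac{\mathcal Z_\alpha}{z_S}&\le\sqrt{\frac T{2\pi(1-\alpha)}}\,\bigl(2\ell+2\sqrt{\pi T}\bigr)\nonumber\\
&\times\Bigl[1+Ne^{-\Delta/2T}+N\sum_{k\ge1}\bigl(Ne^{-\kappa^2N/4T}\bigr)^k\Bigr]\,.
\end{align}
For $T\le1/\ln^2N$, the square bracket tends to one uniformly as $N\to\infty$.

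For a lower bound, we use the orthonormal states of Eq.~\eqref{eq:trial} and convexity of the exponential, so that $\mathcal Z_0/z_S\ge\sum_je^{-\mathcal E_j/T}$. We bound the sum by an integral over $j=1+t$, $t\ge0$. For $\alpha>0$ we have $(1+t)^2\le(1+\alpha^2)t^2+1+\alpha^{-2}$, and thus
\begin{equation}
\frac{\mathcal Z_0}{z_S}\ge2x_*\sqrt{\frac T{2\pi(1+\alpha^2)}}\;e^{-G/T}\,,
\end{equation}
where $G=(g+r^2)/2+(1+\alpha^{-2})\pi^2/8x_*^2$. Now choose $\theta=1/2$ and $y=1-\alpha^2$ in Eq.~\eqref{eq:values}. Equation~\eqref{eq:PB} with $A=\alpha p^2/2$ yields
\begin{equation}
\xi\le\frac{4T}\alpha\Bigl[\ln\Bigl(\frac1{1-\alpha^2}\sqrt{\frac{1+\alpha^2}{1-\alpha}}\Bigr)+o(1)\Bigr]+\frac{4G}\alpha\,.
\end{equation}
The logarithm is $\alpha/2+O(\alpha^2)$. We fix $\alpha$ so small that the first term is at most $(2+\zeta)T$ for large $N$. For a sufficiently large $K$, depending only on $\alpha$, Eq.~\eqref{eq:cond} then holds and $4G/\alpha\le K/\eta\ell$. This proves Eq.~\eqref{eq:thermal}.

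\section{Nearest-Neighbor Chain}\label{app:chain}
Let $N\ge2$ atoms be pinned to the sites of a chain, with Pauli operators $\sigma_i^{x,z}$. We use the domain-wall encoding~\cite{Kitaev2002}. In the state $\ket j$, $0\le j\le N$, the first $j$ atoms have $\sigma^x=1$ and the others have $\sigma^x=-1$. Then $\kappa S_x\ket j=\ell b_j\ket j$, where $b_j=jn-1$ and $n=2/N$. Let $\Pi$ project on these states.

We first define $Z$ on the range of $\Pi$. With $A(b)=1-b^2$ and $f_{-1}=f_{N+1}=0$, put
\begin{equation}
\frac{(Zf)_j}\ell=b_jf_j+\frac{A(b_j+\frac n2)f_{j+1}-A(b_j-\frac n2)f_{j-1}}{22\,n}\,.
\end{equation}
The second term is real and antisymmetric, so $Z+Z^\dg=2\kappa S_x$. For $\abs\nu\le1$, let $F_\nu(b)=(1+b)^{5+\nu}(1-b)^{5-\nu}$ on $[-1,1]$ and zero outside. These functions have uniformly bounded derivatives up to third order, and they satisfy
\begin{equation}
bF_\nu+\tfrac1{11}\bigl(AF_\nu'+\tfrac12A'F_\nu\bigr)=\tfrac2{11}\nu F_\nu\,.
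\end{equation}
The operator $Z/\ell$ is the central-difference form of the left-hand side. For $f_j=F_\nu(b_j)$ and $x=2\nu\ell/11$, Taylor's theorem therefore gives $(Zf-xf)_j=O(\ell/N^2)$, uniformly in $j$ and $\nu$. Moreover, $\norm f^2$ is bounded below by a positive constant times $N$, and $\partial_\nu F_\nu$ is uniformly bounded. The real vectors $\varphi_x=f/\norm f$ thus satisfy Eq.~\eqref{eq:rg} with
\begin{equation}\label{eq:chainvalues}
x_*=\tfrac2{11}\ell\,,\quad g=O(\ell^{-2})\,,\quad r^2=O(\kappa^4\ell^{-2})\,,
\end{equation}
where the implied constants are universal.

It remains to realize the real pentadiagonal matrix $Z^\dg Z/2$. Within the range of $\Pi$, the operator $\sigma_i^z$ connects only $\ket{i-1}$ and $\ket i$, and $\sigma_i^z\sigma_{i+1}^z$ connects only $\ket{i-1}$ and $\ket{i+1}$. The $\sigma_i^x$ and the identity span all diagonal matrices. Hence a real linear combination $h'$ of these operators has $\Pi h'\Pi=Z^\dg Z/2$. We take
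\begin{equation}
\Ha=h'+\Lambda\Bigl[\sum_{i=0}^N\frac{1-\sigma_i^x\sigma_{i+1}^x}2-1\Bigr]\,,
\end{equation}
with fixed boundary values $\sigma_0^x=1$ and $\sigma_{N+1}^x=-1$. The square bracket vanishes on the range of $\Pi$ and is at least $2$ on its complement.

Only $h'$ couples these two subspaces. For any atomic vector $\phi$, its cross terms are at least $-\ell^{-2}\norm{\Pi\phi}^2-\ell^2\norm{h'}^2\norm{(1-\Pi)\phi}^2$. If $2\Lambda\ge\ell^2/2+\norm{h'}+\ell^2\norm{h'}^2$, it follows that $x^2/2-\kappa xS_x+\Ha\ge-\ell^{-2}$ for all $x$. The trial energy~\eqref{eq:trial} is unchanged, so Eq.~\eqref{eq:master} holds with an additional term $4/\ell^2$. With Eq.~\eqref{eq:chainvalues}, this proves the upper bound in Eq.~\eqref{eq:sharp}.

\end{document}
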